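\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Transcendence of Sparse Sums of Reciprocal Fibonacci Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Erd\H{o}s and Graham asked whether $\sum_k 1/F_{n_k}$, where $F_n$
  is the $n$-th Fibonacci number, is irrational whenever
  $n_{k+1}/n_k\geq c>1$.  We determine exactly when such a sum is
  algebraic, assuming only that $\limsup_k n_k^{1/k}>1$.  The sum is
  transcendental unless, apart from finitely many terms, the indices
  form a finite union of progressions $m,2m,4m,\ldots$, and in that
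  case it is a quadratic irrational.  The best general transcendence
  result so far, due to Nguyen, requires $n_{k+1}/n_k\geq c>2$.

  The classification follows from a transcendence theorem for sparse
  Lambert series, twisted by Dirichlet characters, over an arbitrary
  algebraic base.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A well-known problem of Erd\H{o}s and Graham~\cite{EG} concerns the
sums $\sum_{k\geq 1}1/F_{n_k}$, where $F_n$ denotes the $n$-th
Fibonacci number and $n_1<n_2<\cdots$ are positive integers such that
\begin{equation}
  n_{k+1}/n_k\geq c>1 \qquad\text{for all $k$.}
  \label{eq:lacunary}
\end{equation}
They asked whether all these sums are irrational.  This is number 267
in the online list of Erd\H{o}s problems; see~\cite[Section 1.3]{Ba26}
for a recent account.  The sums are not always transcendental, as is
shown by the identity
$\sum_{k\geq 0}1/F_{2^k}=(7-\sqrt5)/2$~\cite{Good}.  There is a
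similar formula for every \emph{doubling chain} of indices
$\{m,2m,4m,\ldots\}$~\cite{HB}.  The full problem is thus to find all
choices of indices for which the sum is algebraic.

We solve this problem by showing that doubling chains are the only
source of algebraic values.  If the set of indices differs by a finite
set from a finite union of doubling chains then the sum lies in
$\Q(\sqrt5)\setminus\Q$, and otherwise it is transcendental.  In
particular, the question of Erd\H{o}s and Graham has a positive
answer.  In place of~\eqref{eq:lacunary} we need only the condition
$\limsup_k n_k^{1/k}>1$, which allows the indices to include
arbitrarily long runs of consecutive integers.

Badea~\cite{Ba93} proved irrationality when~\eqref{eq:lacunary} holds
with $c\geq 2$.\footnote{A computer-assisted proof of irrationality
  for all $c>1$ may have been announced online.  We have not been able
  to confirm this, and we claim no priority for that special case of
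  our result.}  For index sequences that give rise to a functional
equation, transcendence can be approached by Mahler's method.  In this
way Becker and T\"opfer~\cite{BT} handled, for example, $n_k=2^k+1$.
The result closest to ours is that of Nguyen~\cite{Ng}, who used the
Subspace Theorem to prove transcendence whenever~\eqref{eq:lacunary}
holds with $c>2$.  His theorem also covers Lucas numbers, as does ours.
It admits coefficients of slowly growing height, whereas our
coefficients come from a finite set.  On the other hand, it does not
apply to indices such as $n_k=\lfloor(3/2)^k\rfloor$, nor to any range
of $c$ in which algebraic values occur.

Our starting point is an idea of Luca, Ouaknine, and
Worrell~\cite{LOW}, who proved that Sturmian numbers are transcendental
over every algebraic base $\beta$ with $|\beta|>1$.  They compare a
sequence of digits with a shift of itself, over a window that is an
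arbitrarily large multiple of the shift.  Boundedly many mismatches are
allowed, and each of them is given its own coordinate in the Subspace
Theorem.  These coordinates are powers of $\beta$, so by the product
formula they cost nothing.  (Corvaja and Zannier~\cite{CZ} had used
such coordinates for lacunary power series.)  When a sparse sum of
reciprocal Fibonacci numbers is expanded in powers of the golden ratio,
its digits are likewise periodic up to boundedly many mismatches in
long windows.

Two further ingredients are needed.  First, in our setting the periodic
part has a large denominator, which must be paid for in every
coordinate, and one small linear form cannot cover this cost.  We
therefore multiply the approximation by all monomials in a set of
subexponential growth, so that half of the linear forms are small.
This device is modelled on one used for moving targets by
Steinmetz~\cite{St} and by Ru and Vojta~\cite{RV}.  Second, the
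resulting linear relation is not contradictory in itself.  We analyse
it with a sieve, in the spirit of Erd\H{o}s's work on Lambert
series~\cite{Er}, and finish with a theorem on primitive divisors.

Section~\ref{sec:layered} contains the combinatorial part of the
argument, and Section~\ref{sec:trans} the transcendence theorem, which
holds over every algebraic base.  The application to Fibonacci and
Lucas numbers is in Section~\ref{sec:fib}.

\section{Preliminaries}
\label{sec:prelim}
Let $K\subseteq\mathbb{C}$ be a number field.  We normalise its
absolute values $|\cdot|_v$ in the usual way, so that the product
formula holds and $H(\boldsymbol{x}):=\prod_v\max_j|x_j|_v$ is the
absolute Weil height of a non-zero vector $\boldsymbol{x}$.  For
$x\in K$ put $H(x):=H(1,x)$.  We have $H(xy)\leq H(x)H(y)$ and
$H(x+y)\leq 2H(x)H(y)$.  If $x\neq 0$ then $H(1/x)=H(x)$, and
\emph{Liouville's inequality} $|x|_v\geq 1/H(x)$ holds at every place.
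Moreover there is a positive integer $\delta\leq H(x)^{[K:\Q]}$ such
that $\delta x$ is an algebraic integer.  For a finite set $S$ of
places that includes the infinite ones, $\mathcal{O}_S$ is the ring of
$x\in K$ with $|x|_v\leq 1$ for all $v\notin S$.

We rely on two Diophantine results.  The first is due to Schmidt and
Schlickewei; see~\cite[Section 7.2]{BG}.
\begin{theorem}[Subspace Theorem]
  Let $S$ be as above, let $m\geq 2$, and let $\varepsilon>0$.  Suppose
  that to each $v\in S$ is attached a basis $L_{1,v},\ldots,L_{m,v}$ of
  the space of linear forms on $K^m$.  Then finitely many proper
  subspaces of $K^m$ cover all non-zero
  $\boldsymbol{x}\in\mathcal{O}_S^m$ for which
  \[ \prod_{v\in S}\prod_{j=1}^m|L_{j,v}(\boldsymbol{x})|_v\leq
    H(\boldsymbol{x})^{-\varepsilon}\,. \]
  \label{thm:subspace}
\end{theorem}

\begin{theorem}[Schinzel~\cite{Sch}]
  Let $z\in K^*$ not be a root of unity and let $\zeta\in K$ be a root
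  of unity.  For every sufficiently large $n$ there is a prime ideal
  $\p$ of $K$, at which $z$ is a unit, such that
  $z^n\equiv\zeta\pmod\p$ and no $z^m$ with $1\leq m<n$ is congruent
  modulo $\p$ to a power of $\zeta$.
  \label{thm:schinzel}
\end{theorem}

We write $f_\chi$ for the conductor of a primitive Dirichlet character
$\chi$.  The constant function $\mathbf 1$ counts as the primitive
character of conductor $1$.  We put
\[ R_\chi(X):=\sum_{j\geq 1}\chi(j)X^j
  =\frac{\sum_{j=1}^{f_\chi}\chi(j)X^j}{1-X^{f_\chi}}\,. \]
By a \emph{pattern} we mean a finite linear combination of distinct
primitive characters whose coefficients are not all zero.  By linear
independence of characters, a pattern is non-zero on some reduced
residue class.  We extend patterns by zero to rational arguments that
are not positive integers.  The first part of the next proposition is
standard (cf.~\cite{SW}).

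\begin{proposition}
  Consider functions on $\Q_{>0}$ of the form
  $y(l)=\sum_{d\in D}v_d(l/d)$, where $D\subseteq\Q_{>0}$ has
  $O(\log x)$ elements in $(0,x]$ as $x\to\infty$ and every $v_d$ is a
  pattern.
  \begin{enumerate}
  \item[(a)] Every periodic sequence $\langle y(l)\rangle_{l=1}^\infty$,
    extended by zero, has this form with $D$ a finite set of integers.
  \item[(b)] If $D$ is non-empty then $y(l)\neq 0$ for arbitrarily
    large $l$.
  \end{enumerate}
  \label{prop:patterns}
\end{proposition}
\begin{proof}
  (a) Let $Q$ be a period and let $d\mid Q$.  The part of $y$ supported
  on $\{l:\gcd(l,Q)=d\}$ is a linear combination of functions
  $\psi(l/d)$, with $\psi$ a character modulo $Q/d$.  If $\psi$ is
  induced by the primitive character $\chi$ then
  $\psi(j)=\sum_{e\mid Q/d}\mu(e)\chi(e)\chi(j/e)$.

  (b) Let $d_0:=\min D$.  For each $d>d_0$ there is at most one prime
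  $p$ with $pd_0/d\in\Z$, since $p$ must be the numerator of $d/d_0$.
  Hence $y(pd_0)=v_{d_0}(p)$ for all but $O(\log x)$ primes $p\leq x$.
  The exceptional primes therefore have a convergent sum of
  reciprocals.  By Dirichlet's theorem, the primes with
  $v_{d_0}(p)\neq 0$ do not.
\end{proof}

\section{Layered Sequences}
\label{sec:layered}
Call a set $A$ of positive integers \emph{sparse} if
\[ \liminf_{x\to\infty}\frac{|A\cap[1,x]|}{\log x}<\infty\,. \]
A set $\{n_1<n_2<\cdots\}$ with $\limsup_k n_k^{1/k}>1$ is sparse, as
one sees by taking $x=n_k$.  Fix a finite set $\mathcal X$ of primitive
characters and let $P$ be the least common multiple of their
conductors.  We say that $\boldsymbol a=\langle a_m\rangle_{m=1}^\infty$
is \emph{layered} if
\[ a_m=\sum_{n\in A}u_n(m/n) \qquad\text{for all $m\geq 1$,} \]
where:
\begin{enumerate}
\item[L1] $A$ is infinite and sparse;
\item[L2] for each $n\in A$, $u_n=\sum_{\chi\in\mathcal X}b_\chi(n)\chi$
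  is a pattern;
\item[L3] the coefficients $b_\chi(n)$ are algebraic and take finitely
  many values.
\end{enumerate}

Thus $\boldsymbol a$ is a sum of periodic layers, with layer $n$
supported on the multiples of $n$.  Given a cut-off $M$, the layers
$n\leq M$ add up to a periodic sequence, and the other layers create
mismatches with it.  These mismatches play the same part as those in
the stuttering sequences of~\cite{LOW}.  Unlike a stuttering sequence,
however, $\boldsymbol a$ may be unbounded, and its mismatches need not
be well separated.

\begin{example}
  Take $A=\{2,3,5,8,13,21,\ldots\}$ and $u_n=\mathbf 1$, so that $a_m$
  counts the divisors of $m$ in $A$.  The first row below is the
  periodic sequence for the cut-off $M=3$.  The second is
  $\boldsymbol a$, with the mismatches underlined.
  \begin{align*}
    &0\;1\;1\;1\;0\;2\;0\;1\;1\;1\;0\;2\;0\;1\;1\;1\;0\;2\ldots\\
    &0\;1\;1\;1\;\underline1\;2\;0\;\underline2\;1\;\underline2\;0\;2\;
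      \underline1\;1\;\underline2\;\underline2\;0\;2\ldots
  \end{align*}
\end{example}

We first find cut-offs around which $A$ is thin on both sides.
\begin{proposition}
  If $A$ is sparse then there are $\kappa>0$ and positive integers
  $M_i\to\infty$ such that
  \begin{equation}
    \sum_{n\in A,\ n\leq M_i}n\leq\kappa M_i \qquad\text{for all $i$,}
    \label{eq:left}
  \end{equation}
  and such that, for each integer $r\geq 1$,
  \begin{equation}
    |A\cap(M_i,2^rM_i]|\leq\kappa r \qquad\text{for all large $i$.}
    \label{eq:right}
  \end{equation}
  \label{prop:cutoff}
\end{proposition}
\begin{proof}
  Put $c_l:=|A\cap(2^{l-1},2^l]|$ for $l\geq 0$.  There is $c>0$ such
  that $\sum_{l\leq 3J}c_l\leq cJ$ for infinitely many $J$.  For such a
  $J$, call an integer $j\in(J,2J]$ \emph{bad} if
  $\sum_{|l-j|\leq r}c_l>4c(2r+1)$ for some $r\in\{0,\ldots,J\}$.
  Choose one such interval $[j-r,j+r]$ for each bad $j$.  By the Vitali
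  covering lemma, some disjoint subfamily contains at least a third as
  many integers as the union of all these intervals.  A disjoint
  subfamily contains at most $J/4$ integers, so some $j\in(J,2J]$ is
  not bad.  Set $M:=2^j$.

  For $1\leq r\leq J$ we have $|A\cap(M,2^rM]|\leq 12cr$.  We also have
  $c_{j-r}\leq 4c(2r+1)$ for $0\leq r\leq j$; when $r>J$ this follows
  from $c_{j-r}\leq cJ$.  Hence the elements of $A\cap[1,M]$ sum to at
  most $4cM\sum_{r\geq 0}(2r+1)2^{-r}=24cM$.  Now take $\kappa:=24c$
  and let $J\to\infty$.
\end{proof}

Fix a layered sequence and cut-offs $M_i$ as above.  To avoid passing
repeatedly to subsequences, fix also a non-principal ultrafilter on the
indices $i$.  The phrase \emph{almost all $i$} refers to this
ultrafilter, as do all limits in $i$.  Let $G$ be the group of integer
sequences $g=\langle g_i\rangle$ for which
\[ \nu(g):=\lim_i g_i/M_i \]
is finite, two sequences being identified if they agree for almost all
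$i$.  Then $G$ is a totally ordered group that contains
$M:=\langle M_i\rangle$, and $\nu:G\to\mathbb R$ is a non-decreasing
homomorphism.  The constant sequences form a subgroup $\Z$ on which
$\nu$ vanishes.  If $g>g'$ and $g-g'\notin\Z$ then $g_i-g_i'\to\infty$,
so the order passes to $G/\Z$.

Let $h_{k,i}$ be the $k$-th smallest element of $A\cap(M_i,\infty)$.
We call $k$ \emph{visible} if $h_k:=\langle h_{k,i}\rangle$ lies in
$G$.  The visible indices form an initial segment of the positive
integers, which may be empty, finite, or infinite.  In this section and
the next, $k$ ranges over the visible indices.  By~\eqref{eq:right},
\begin{equation}
  \nu(h_k)\geq 2^{k/\kappa-1}\,.
  \label{eq:growth}
\end{equation}
By L3 there is a pattern $v_k$, of period $P$, such that
$u_{h_{k,i}}=v_k$ for almost all $i$.  Given a complex number $z$ with
$0<|z|<1$, define for $m\in G$
\[ y(m):=\sum_{\substack{k,\ j\geq 1\\ jh_k=m}}v_k(j)
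  \qquad\text{and}\qquad
  \widehat y(m):=\sum_{c\in\Z}y(m+c)z^c\,. \]
Both sums are finite since, by~\eqref{eq:growth}, only finitely many
pairs $(k,j)$ have $\nu(jh_k)$ below a given bound.  One may think of
$y(m)$ as the mismatch at position $m$, and of $\widehat y(m)$ as the
value of the cluster of mismatches at bounded distance from $m$.  Note
that $\widehat y(m+c)=z^{-c}\widehat y(m)$ for $c\in\Z$.

The following theorem says that infinitely many visible layers cannot
obey a recurrence.
\begin{theorem}
  Let $E\subseteq G$ be a non-empty finite set whose elements are
  distinct modulo $\Z$, and let $q_e\in\mathbb C^*$ for $e\in E$.
  Suppose that there is a constant $C$ such that
  \begin{equation}
    \sum_{e\in E}q_e\,\widehat y(m-e)=0
    \qquad\text{for all $m\in G$ with $\nu(m)>C$.}
    \label{eq:cluster}
  \end{equation}
  Then only finitely many indices are visible.
  \label{thm:visible}
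\end{theorem}
\begin{proof}
  After translating $E$ and increasing $C$, we may assume that $0\in E$
  and that $|\nu(e)|\leq C$ for all $e\in E$.  By a \emph{line} we mean
  a subgroup $\Lambda=G\cap\Q h_k$, the intersection being taken in
  $G\otimes\Q$.  The map $\nu$ is injective on a line, so
  $\Lambda\cap\Z=\{0\}$.  We will show that there are finitely many
  lines and that each contains finitely many of the $h_k$.

  \textbf{A recurrence on each line.}  Fix a line $\Lambda$.  Adding
  integers to elements of $E$ and rescaling the $q_e$ accordingly, we
  arrange that $E\cap(\Lambda+\Z)\subseteq\Lambda$.  We claim that
  \begin{equation}
    \sum_{e\in E\cap\Lambda}q_e\,y(m-e)=0
    \qquad\text{for all $m\in\Lambda$ with $\nu(m)>C$.}
    \label{eq:line}
  \end{equation}
  Fix such an $m$, so that $0<\nu(m-e)<2\nu(m)$ for all $e\in E$.
  By~\eqref{eq:growth} we can choose a positive integer $k_0$ such that
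  \begin{equation}
    2|E|\,\nu(m)\sum_{k>k_0}\frac1{\nu(h_k)}<\frac1{k_0}\,.
    \label{eq:k0}
  \end{equation}
  Call $k$ \emph{resonant} if $k\leq k_0$ and some positive multiple of
  $m$ lies in $\Z h_k+\Z$.  Choose a positive integer $N$ such that for
  every resonant $k$ we can write
  \[ Nm=Pj_kh_k-c_k \qquad\text{with $j_k,c_k\in\Z$.} \]
  An index $k\leq k_0$ is resonant with $c_k=0$ if and only if
  $h_k\in\Lambda$.

  We apply~\eqref{eq:cluster} at the points $m_s:=(1+sN)m$, for
  integers $s\geq 0$.  A pair $(e,k)$ contributes $q_ev_k(j)z^c$ to the
  left-hand side if $m_s-e=jh_k-c$ with $j,c\in\Z$, and contributes
  nothing if there is no such representation.  Applying $\nu$ shows
  that $j$ is unique and positive.  If $k$ is resonant then passing
  from $m_0$ to $m_s$ replaces $(j,c)$ by $(j+sPj_k,c+sc_k)$.  Hence
  the contribution of $(e,k)$ at $m_s$ is $z^{sc_k}$ times its
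  contribution at $m_0$.

  We now sieve out the other indices.  Put
  $I(e,k):=\{s\geq 0:m_s-e\in\Z h_k+\Z\}$.  If $k\leq k_0$ is not
  resonant then $I(e,k)$ has at most one element.  If $k>k_0$ and
  $s<s'$ both lie in $I(e,k)$ then
  \[ (s'-s)(m-e)=s'(m_s-e)-s(m_{s'}-e)\in\Z h_k+\Z\,. \]
  The left-hand side has positive image under $\nu$, so
  $s'-s\geq\nu(h_k)/(2\nu(m))$.  Furthermore $I(e,k)$ can meet $[0,x]$
  only if $\nu(h_k)\leq(2+xN)\nu(m)$, which holds for $O(\log x)$
  values of $k$.  By~\eqref{eq:k0}, the union of the sets $I(e,k)$ over
  all $e$ and all non-resonant $k$ therefore has upper density less
  than $1/k_0$.  So it misses $k_0$ consecutive values of $s$.

  For these values of $s$, Equation~\eqref{eq:cluster} reads
  $\sum_c\sigma_cz^{sc}=0$, where $\sigma_c$ is the total contribution
  at $m_0$ of the resonant $k$ with $c_k=c$.  At most $k_0$ values of
  $c$ occur, and the corresponding numbers $z^c$ are distinct and
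  non-zero.  By Vandermonde's determinant, $\sigma_0=0$.  No $k>k_0$
  contributes at $m_0$, since then $\nu(h_k)>2\nu(m)$ by~\eqref{eq:k0}.
  Thus $\sigma_0$ is the contribution at $m_0=m$ of all $k$ with
  $h_k\in\Lambda$.  For such $k$, an equation $m-e=jh_k-c$ forces
  $e\in\Lambda$ and $c=0$.  So $\sigma_0$ is the left-hand side
  of~\eqref{eq:line}, and the claim is proved.

  \textbf{There are finitely many lines.}  Let $e_0$ be the least
  element of $E\cap\Lambda$, a set which contains $0$.
  By~\eqref{eq:line},
  \begin{equation}
    y(m)=-\sum_{e\in E\cap\Lambda,\ e>e_0}\frac{q_e}{q_{e_0}}\,
    y\bigl(m-(e-e_0)\bigr)
    \qquad\text{for $m\in\Lambda$ with $\nu(m)>2C$.}
    \label{eq:forward}
  \end{equation}
  By~\eqref{eq:growth} and Proposition~\ref{prop:patterns}(b), $y$ does
  not vanish identically on $\Lambda$.  By~\eqref{eq:forward}, the
  least $m\in\Lambda$ with $y(m)\neq 0$ satisfies $\nu(m)\leq 2C$.
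  Hence every line contains one of the finitely many $h_k$ with
  $\nu(h_k)\leq 2C$.

  \textbf{Each line contains finitely many $h_k$.}  Consider the
  subgroup of $\Lambda$ generated by $E\cap\Lambda$ and the finitely
  many $m\in\Lambda$ with $y(m)\neq 0$ and $\nu(m)\leq 2C$.  It is
  finitely generated of rank one, and so equals $\Z\omega$ for some
  $\omega>0$.  By induction using~\eqref{eq:forward}, it contains every
  $m\in\Lambda$ with $y(m)\neq 0$.

  Equation~\eqref{eq:forward} also shows that, for some fixed $r$, all
  sufficiently late terms of $\langle y(l\omega)\rangle_{l=1}^\infty$
  are given by one and the same function of the preceding $r$ terms.
  Each term with $l\leq x$ is a sum of $O(\log x)$ elements of a fixed
  finite set, so these terms take $(\log x)^{O(1)}$ values.  Hence two
  late blocks of $r$ consecutive terms coincide, and the sequence is
  ultimately periodic.  By Proposition~\ref{prop:patterns}(a) there are
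  a finite set $D$ of positive integers and patterns $v'_d$ such that
  \[ \sum_{k:\,h_k\in\Lambda}v_k(l/d_k)-\sum_{d\in D}v'_d(l/d)=0 \]
  for all large $l\in\Q$, where $d_k\in\Q_{>0}$ is defined by
  $h_k=d_k\omega$.  (For $l\notin\Z$ both sums vanish.)  The $d_k$ are
  distinct, so Proposition~\ref{prop:patterns}(b) implies that they all
  lie in $D$.
\end{proof}

\section{A Transcendence Theorem}
\label{sec:trans}

\begin{theorem}
  If $\boldsymbol a$ is a layered sequence and $\beta$ is an algebraic
  number with $|\beta|>1$ then $\alpha:=\sum_{m\geq 1}a_m\beta^{-m}$ is
  transcendental.
  \label{thm:main}
\end{theorem}
\begin{proof}
  Assume that $\alpha$ is algebraic.  Put $z:=1/\beta$ and keep the
  notation of Section~\ref{sec:layered}.  Let $K\subseteq\mathbb C$ be
  a number field containing $\alpha$, $\beta$, the $P$-th roots of
  unity, the coefficients $b_\chi(n)$, and the values of the characters
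  in $\mathcal X$.  Let $S$ consist of the infinite places and those
  with $|z|_v\neq 1$.  Write $v_0$ for the place given by the inclusion
  $K\subseteq\mathbb C$, and put $\lambda:=-\log|z|_{v_0}>0$.

  For a positive integer $N$ consider the tail
  \[ \tau(N):=\sum_{n\in A,\ n>N}\ \sum_{j\geq 1}u_n(j)z^{jn}
    =\alpha-\sum_{n\in A,\ n\leq N}\ \sum_{\chi\in\mathcal X}
    b_\chi(n)R_\chi(z^n)\,. \]
  It lies in $K$.  Since $\log H(R_\chi(z^n))=O(n)$, we have
  \begin{equation}
    \log H(\tau(N))\ll 1+\sum_{n\in A,\ n\leq N}n\,.
    \label{eq:height}
  \end{equation}
  Write $\tau_i:=\tau(M_i)$.  By~\eqref{eq:left} and~\eqref{eq:height}
  there are a constant $C_1$ and positive integers $\delta_i$ such that
  $\delta_i\tau_i$ is an algebraic integer and
  $\delta_i^2H(\tau_i)\leq e^{C_1M_i}$.

  Let $g\in G$ be non-negative and let $T$ be a positive integer.  In
  the expansion of $z^{g_i}\tau_i$ the coefficient of $z^l$ is $O(l)$.
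  Hence, for almost all $i$,
  \begin{equation}
    z^{g_i}\tau_i=\sum_{\substack{k,\ j\geq 1\\ g+jh_k\leq TM}}
    v_k(j)\,z^{g_i+jh_{k,i}}+O\bigl(M_i|z|^{TM_i}\bigr)\,.
    \label{eq:trunc}
  \end{equation}
  Here the finite range of summation and the implied constant do not
  depend on $i$.

  \textbf{Applying the Subspace Theorem.}  Let $\Gamma\subseteq G$ be
  the monoid generated by the $h_k$.  For $T\geq 0$ let $\pi(T)$ be the
  number of classes modulo $\Z$ of elements $g\in\Gamma$ with
  $\nu(g)\leq T$.  For every $s>0$ we have
  \[ 1\leq\pi(T)\leq e^{sT}\prod_k\bigl(1-e^{-s\nu(h_k)}\bigr)^{-1}\,, \]
  and the product converges by~\eqref{eq:growth}.  Thus $\pi$ grows
  subexponentially.  Fix a positive integer $w$ with
  $\lambda w/2\geq C_1+2$.  Then some positive multiple $T$ of $w$
  satisfies $\pi(T)\leq 2\pi(T-w)$.  Let $B\subseteq\Gamma$ be a set of
  representatives of the classes counted by $\pi(T)$.  By the choice of
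  $T$,
  \begin{equation}
    \sum_{g\in B}(T-\nu(g))\geq w\,\pi(T-w)\geq\frac{w|B|}2\,.
    \label{eq:gain}
  \end{equation}

  We use $2|B|$ variables $X_g,Y_g$, for $g\in B$, and the points
  $\boldsymbol x_i\in\mathcal O_S^{2|B|}$ with coordinates
  \[ X_g=\delta_iz^{g_i},\qquad Y_g=\delta_i\tau_iz^{g_i}\,. \]
  At each place of $S$ other than $v_0$ the linear forms are the
  variables themselves.  At $v_0$ we keep the forms $X_g$ and replace
  each $Y_g$ by
  \[ L_g:=Y_g-\sum_{\substack{k,\ j\geq 1\\ g+jh_k\leq TM}}
    v_k(j)\,z^{c}X_{g'}\,, \]
  where in each summand $g'\in B$ and $c\in\Z$ are determined by
  $g+jh_k=g'+c$.  These forms are linearly independent and do not
  depend on $i$.  By~\eqref{eq:trunc},
  \[ \frac{|L_g(\boldsymbol x_i)|_{v_0}}{|\delta_iz^{g_i}|_{v_0}}
    \leq\exp\bigl(-\lambda(T-\nu(g))M_i+o(M_i)\bigr)\,. \]
  We also have $\prod_{v\in S}|z|_v=1$,
  $\prod_{v\in S}|\delta_i|_v\leq\delta_i$, and
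  $\prod_{v\in S\setminus\{v_0\}}|\tau_i|_v\leq H(\tau_i)$.
  By~\eqref{eq:gain}, the double product in Theorem~\ref{thm:subspace}
  is therefore at most
  \[ \prod_{g\in B}\delta_i^2H(\tau_i)
    \frac{|L_g(\boldsymbol x_i)|_{v_0}}{|\delta_iz^{g_i}|_{v_0}}
    \leq\exp\bigl((C_1-\lambda w/2)|B|M_i+o(M_i)\bigr)\leq e^{-M_i} \]
  for almost all $i$.  Since $\log H(\boldsymbol x_i)=O(M_i)$, this is
  at most $H(\boldsymbol x_i)^{-\varepsilon}$ for a fixed
  $\varepsilon>0$.  Hence one proper subspace contains $\boldsymbol x_i$
  for almost all $i$.  That is, there are $p_g,q_g\in K$, not all zero,
  such that
  \begin{equation}
    \sum_{g\in B}(q_g\tau_i-p_g)z^{g_i}=0
    \qquad\text{for almost all $i$.}
    \label{eq:relation}
  \end{equation}

  \textbf{Separating the clusters.}  For $m\in G$ put
  \[ \gamma(m):=\sum_{g\in B}q_g\,\widehat y(m-g)
    -\sum_{g\in B\cap(m+\Z)}p_gz^{g-m}\,. \]
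  When~\eqref{eq:relation} is expanded in powers of $z$, the terms
  whose exponents lie in $m+\Z$ add up to $\gamma(m)z^{m_i}$.  We claim
  that $\gamma$ vanishes identically.  Suppose not.  Below any bound on
  $\nu$ there are only finitely many classes modulo $\Z$ on which
  $\gamma\neq 0$, so there is a least such class $m+\Z$.
  Expand~\eqref{eq:relation} by~\eqref{eq:trunc}, with an integer
  $T'>\nu(m)$ in place of $T$, and divide by $z^{m_i}$.  The classes
  below $m+\Z$ contribute zero.  The error term and the finitely many
  terms from higher classes tend to zero.  In the limit we get
  $\gamma(m)=0$, a contradiction.

  The set $E:=\{g\in B:q_g\neq 0\}$ is non-empty, since otherwise
  $p_g=-\gamma(g)=0$ for all $g\in B$ as well.  For $\nu(m)>T$ the
  equation $\gamma(m)=0$ is precisely~\eqref{eq:cluster}.  By
  Theorem~\ref{thm:visible}, only finitely many indices are visible.

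  Let $N_i$ be the maximum of $M_i$ and the numbers $h_{k,i}$ with $k$
  visible.  By~\eqref{eq:left} and~\eqref{eq:height} there is a
  constant $C_2$ such that $H(\tau(N_i))\leq e^{C_2M_i}$ for almost all
  $i$.  On the other hand, for each fixed $T'$ the least element of $A$
  above $N_i$ exceeds $T'M_i$ for almost all $i$, so that
  $|\tau(N_i)|\ll M_i|z|^{T'M_i}$.  Taking $T'>C_2/\lambda$, we deduce
  from Liouville's inequality that $\tau(N_i)=0$ for almost all $i$.
  Thus there are arbitrarily large $N$ such that
  \begin{equation}
    \alpha=\sum_{n\in A,\ n\leq N}\ \sum_{\chi\in\mathcal X}b_\chi(n)\,
    \frac{\sum_{j=1}^{f_\chi}\chi(j)z^{jn}}{1-z^{nf_\chi}}\,.
    \label{eq:finite}
  \end{equation}

  \textbf{A primitive divisor.}  Given such an $N$, let $d$ be the
  largest value of $nf_\chi$ among the terms of~\eqref{eq:finite} with
  $b_\chi(n)\neq 0$.  Since $A$ is infinite, $d\to\infty$ with $N$.
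  Let $\mathcal Y$ be the set of characters occurring in the terms that
  attain this maximum, and let $f$ be the least common multiple of
  their conductors.  Then $f$ divides both $d$ and $P$.  For a
  primitive $f$-th root of unity $\zeta$ put
  \[ \Psi(\zeta):=\sum_{\chi\in\mathcal Y}b_\chi(d/f_\chi)
    \sum_{j=1}^{f_\chi}\chi(j)\zeta^{jf/f_\chi}\,. \]
  Each inner sum is a Gauss sum of a primitive character, so it is
  non-zero.  It is multiplied by $\overline\chi(c)$ when $\zeta$ is
  replaced by $\zeta^c$ with $\gcd(c,f)=1$.  By linear independence of
  characters we can therefore choose $\zeta$ with $\Psi(\zeta)\neq 0$.
  By L3, both $\zeta$ and $\Psi(\zeta)$ lie in finite sets that do not
  depend on $N$.

  Apply Theorem~\ref{thm:schinzel} to $z$ and $\zeta$ with exponent
  $d/f$, obtaining a prime ideal $\p$.  The order of $z$ modulo $\p$ is
  at least $d/f$, so the norm of $\p$ exceeds $d/P$.  For $N$ large it
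  follows that $\alpha$ and all $b_\chi(n)$ are integral at $\p$, and
  that $P$ and $\Psi(\zeta)$ are units at $\p$.  In particular $\zeta$
  has order $f$ modulo $\p$.  Since $z^{d/f}\equiv\zeta$ is the first
  power of $z$ to lie in the group generated by $\zeta$, the order of
  $z$ modulo $\p$ is exactly $d$.  Hence $1-z^e$ is a unit at $\p$ for
  $1\leq e<d$.  Multiplying~\eqref{eq:finite} by $1-z^d$ and reducing
  modulo $\p$ now gives $\Psi(\zeta)\equiv 0$, which is a
  contradiction.
\end{proof}

Taking $\mathcal X=\{\mathbf 1\}$ gives the following result on Lambert
series.
\begin{theorem}
  Let $\beta$ be algebraic with $|\beta|>1$, let $A$ be an infinite
  sparse set, and let the numbers $b_n$, for $n\in A$, belong to a
  finite set of non-zero algebraic numbers.  Then
  $\sum_{n\in A}b_n/(\beta^n-1)$ is transcendental.
\end{theorem}

\section{Application to Reciprocal Sums of Fibonacci Numbers}
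\label{sec:fib}
Let $\phi:=\frac{1+\sqrt5}2$.  The Fibonacci and Lucas numbers are
given by
\[ F_n=\frac{\phi^n-(-1)^n\phi^{-n}}{\sqrt5}
  \qquad\text{and}\qquad L_n=\phi^n+(-1)^n\phi^{-n}\,. \]
We first treat sums with coefficients.  This describes all
$\overline{\Q}$-linear relations, modulo $\overline{\Q}$, between
reciprocal sums taken over subsets of a sparse set.

\begin{theorem}
  Let $\langle x_n\rangle_{n=1}^\infty$ and
  $\langle y_n\rangle_{n=1}^\infty$ be sequences of algebraic numbers
  that take finitely many values and vanish outside a sparse set $A$.
  Then
  \[ \alpha:=\sum_{n\geq 1}\left(\frac{x_n}{F_n}+\frac{y_n}{L_n}\right) \]
  is algebraic if and only if $x_{2n}=x_n$, $x_{2n+1}=0$, and $y_n=0$
  for all sufficiently large $n$.
  \label{thm:weighted}
\end{theorem}
\begin{proof}
  Put $z:=1/\phi$ and let $\chi$ be the primitive character of
  conductor $4$.  We have
  \begin{equation}
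    \frac{z^n}{1-z^{2n}}=R_{\mathbf 1}(z^n)-R_{\mathbf 1}(z^{2n})
    \qquad\text{and}\qquad
    \frac{z^n}{1+z^{2n}}=R_\chi(z^n)\,.
    \label{eq:binet}
  \end{equation}
  For even $n$ these two quantities are $1/(\sqrt5F_n)$ and $1/L_n$
  respectively, and for odd $n$ they are $1/L_n$ and $1/(\sqrt5F_n)$.
  Accordingly, put $(s_n,t_n):=(\sqrt5x_n,y_n)$ for even $n$ and
  $(s_n,t_n):=(y_n,\sqrt5x_n)$ for odd $n$.  With the convention that
  $s_{n/2}=0$ for odd $n$, we obtain
  \[ \alpha=\sum_{n\geq 1}\bigl((s_n-s_{n/2})R_{\mathbf 1}(z^n)
    +t_nR_\chi(z^n)\bigr)\,. \]
  The coefficients here take finitely many values and vanish outside
  the sparse set $A\cup 2A$.  If infinitely many of them are non-zero
  then $\alpha$ is transcendental by Theorem~\ref{thm:main}.  If not,
  the sum is finite and $\alpha$ is algebraic.  The latter case occurs
  exactly when $t_n=0$, $s_{2n+1}=0$, and $s_{2n}=s_n$ for all large
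  $n$, which is equivalent to the stated condition.
\end{proof}

We can now prove the classification announced in
Section~\ref{sec:intro}.
\begin{theorem}
  Let $n_1<n_2<\cdots$ be positive integers with
  $\limsup_k n_k^{1/k}>1$, and let $\alpha:=\sum_{k\geq 1}1/F_{n_k}$.
  If $\{n_1,n_2,\ldots\}$ differs by a finite set from a union of $r$
  disjoint doubling chains, for some $r\geq 1$, then
  $\alpha+\frac r2\sqrt5\in\Q$.  In all other cases $\alpha$ is
  transcendental.  In particular, $\alpha$ is always irrational.
  \label{thm:fib}
\end{theorem}

Theorem~\ref{thm:fib} covers every sequence
satisfying~\eqref{eq:lacunary}.  For instance,
$\sum_k1/F_{\lfloor\theta^k\rfloor}$ is transcendental for every real
$\theta>1$ that is not of the form $2^{1/r}$ with $r$ a positive
integer, because in a union of $r$ disjoint doubling chains we have
$n_{k+r}=2n_k$ for all large $k$.  The growth hypothesis is essential
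to our method, which gives no information on the full sum
$\sum_{n\geq 1}1/F_n$.

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
  The set $A:=\{n_1,n_2,\ldots\}$ is sparse.  Suppose that $\alpha$ is
  algebraic.  Apply Theorem~\ref{thm:weighted} with $y_n=0$ and with
  $x_n$ the indicator function of $A$.  It gives $N$ such that all
  elements of $A\cap(N,\infty)$ are even and such that, for $n>N$, we
  have $n\in A$ if and only if $2n\in A$.  Hence $A\cap(N,\infty)$ is
  the disjoint union of the doubling chains that start in
  $A\cap(N,2N]$.  There is at least one of them, since $A$ is infinite.

  It remains to evaluate the sum over a doubling chain modulo $\Q$.  We
  may discard its first term and so assume that it starts at an even
  number $m$.  By~\eqref{eq:binet} the sum telescopes:
  \[ t:=\sum_{j\geq 0}\frac1{F_{2^jm}}=\frac{\sqrt5}{\phi^m-1}\,. \]
  As $m$ is even, the Galois conjugate of $t$ is
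  $-\sqrt5/(\phi^{-m}-1)=t+\sqrt5$.  Thus $t+\frac12\sqrt5$ is
  rational.  Summing over the $r$ chains completes the proof.
\end{proof}

\end{document}
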